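\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,includeheadfoot]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Dsm}{(-\Delta+m^2)^s}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\df}{\mathfrak n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Deficiency indices of relativistic Schr\"odinger operators]{Deficiency indices of relativistic Schr\"odinger operators with a homogeneous singular potential}
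\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\Dsm-a(x/|x|)|x|^{-2s}$ on $C_c^\infty(\R^N\setminus\{0\})$ for $N\ge1$, $s\in(0,1)$ and $a\in L^2(\mathbb S^{N-1})$, with no positivity assumption. We compare its deficiency indices with the Morse index of an explicit operator $L_a$ on the sphere. If $N\le 4s+1$, it is essentially self-adjoint exactly when $L_a$ is essentially self-adjoint and nonnegative. If $N>4s+1$, this condition is still sufficient, and it is necessary under an integrability assumption on $a_+$, but not in general. We also prove a fractional version of the Kalf--Walter--Schmincke--Simon theorem.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to determine the deficiency indices in $L^2(\R^N)$ of the Hamiltonian
\[
H_a=\Dsm-\frac{a(x/|x|)}{|x|^{2s}},\qquad \dom H_a=C_c^\infty(\R^N\setminus\{0\}),
\]
where $N\geq1$, $s\in(0,1)$, $m\ge0$, and $a$ is a real function on $S=\mathbb S^{N-1}$. (For $N=1$, $S$ consists of two points.) The operator takes values in $L^2(\R^N)$ precisely when $a\in L^2(S)$, which we always assume. It commutes with complex conjugation, so its two deficiency indices have a common value $\df(a)$. Essential self-adjointness means $\df(a)=0$.

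For $N=3$, $s=1/2$ and $a=Ze^2$, this is the Hamiltonian of a spinless relativistic particle in a Coulomb field. It is essentially self-adjoint if $Ze^2\le1/2$, by Kato \cite{Kato} and Herbst \cite{Herbst}, and this threshold is sharp \cite{LOR}. Higher dimensions were considered by Ichinose \cite{Ich}. For the local case $s=1$ see \cite{KSWW,Simon}, and \cite{FMT} for nonconstant $a$.

The closest earlier result is due to Fall and Felli \cite{FF}. Let $\mu_1(a)\le\mu_2(a)\le\dots$ be the min-max values of the quotient
\[
\frac{\int_{\mathbb S^N_+}\theta_1^{1-2s}|\nabla\Psi|^2-\kappa_s\int_Sa\Psi^2}{\int_{\mathbb S^N_+}\theta_1^{1-2s}\Psi^2},\qquad \Psi\in C^\infty(\overline{\mathbb S^N_+}),\qquad \kappa_s=\frac{\Gamma(1-s)}{2^{2s-1}\Gamma(s)},
\]
on the half-sphere $\mathbb S^N_+=\mathbb S^N\cap\{\theta_1>0\}$. Under the hypotheses
\begin{equation}\label{FFhyp}
N>2s,\qquad a\in L^\infty(S),\qquad \mu_1(a)+\tfrac{(N-2s)^2}4>0,
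\end{equation}
they prove that $\df(a)=0$ if and only if
\begin{equation}\label{FFcond}
\mu_1(a)+\tfrac{(N-2s)^2}4\ge s^2 .
\end{equation}
They also obtain sufficiency for $a\in L^q(S)$, $q>\max\{2,N/(2s)\}$. We shall remove the first and third hypotheses in \eqref{FFhyp}, find how far the second can be relaxed, and compute $\df(a)$.

Let $\Lambda$ be the operator on $S$ that multiplies spherical harmonics of degree $\ell$ by
\[
\Lambda_\ell=2^{2s}\,\frac{\Gamma\big(\frac{N+2\ell+4s}4\big)}{\Gamma\big(\frac{N+2\ell-4s}4\big)},
\]
and let
\[
L_a=\Lambda-a,\qquad \dom L_a=C^\infty(S)\subset L^2(S).
\]
We write $\ind(a)$ for the supremum of the dimensions of the subspaces of $C^\infty(S)$ on which the form of $L_a$ is negative definite. When $L_a$ is essentially self-adjoint, this is the dimension of the negative spectral subspace of its closure $\overline{L_a}$.

\begin{Theorem}\label{t:main}
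Let $N\ge1$, $s\in(0,1)$, $m\ge0$ and $a\in L^2(S)$.
\begin{enumerate}[(i)]
\item If $L_a$ is not essentially self-adjoint, then $\df(a)=\infty$.
\item If $L_a$ is essentially self-adjoint, then $\df(a)\le\ind(a)$.
\item If moreover $0\notin\spec_{\rm ess}(\overline{L_a})$, then $\df(a)=\ind(a)$.
\end{enumerate}
\end{Theorem}

Fix an exponent $q$ with
\begin{equation}\label{q}
q=2\ \text{ if }N<4s+1,\qquad q>2\ \text{ if }N=4s+1,\qquad q=\tfrac{N-1}{2s}\ \text{ if }N>4s+1 .
\end{equation}

\begin{Corollary}\label{c:Lq}
If $a\in L^2(S)$ and $a_+\in L^q(S)$, then $\df(a)=\ind(a)<\infty$. In particular, for $N>2s$ and every $a\in L^\infty(S)$,
\[
\df(a)=\#\big\{k:\ \mu_k(a)+\tfrac{(N-2s)^2}4<s^2\big\}.
\]
\end{Corollary}

The exponent $(N-1)/(2s)$ cannot be lowered, see Remark \ref{r:sharp}. For a constant $a=\beta\in\R$, the corollary says that $\df(\beta)$ is the total dimension of the spherical harmonics with $\Lambda_\ell<\beta$. The case $\beta=0$ is known, see \cite{MOS}. For $s=1/2$ we have $\Lambda_\ell=\ell+(N-2)/2$. Thus the three-dimensional Coulomb Hamiltonian has deficiency indices $(k^2,k^2)$ when $k-\frac12<Ze^2\le k+\frac12$, $k\ge1$, also beyond the stability threshold $2/\pi$.

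Theorem \ref{t:main} suggests a criterion with no hypothesis on $a$:
\begin{equation}\label{crit}
H_a\text{ is essentially self-adjoint}\iff L_a\text{ is essentially self-adjoint and nonnegative}.
\end{equation}
The implication from right to left always holds, by (ii). The next theorem decides for which $N$ and $s$ the converse does. For $\nu\in[0,s)$ let
\[
\cP_\nu=\big\{a\in L^2(S):\ \mu_1(a)+\tfrac{(N-2s)^2}4\ge\nu^2\big\},
\]
a closed subset of $L^2(S)$.

\begin{Theorem}\label{t:dich}
Criterion \eqref{crit} holds for all $a\in L^2(S)$ if and only if $N\le 4s+1$. More precisely:
\begin{enumerate}[(i)]
\item If $N\le4s+1$, then $\df(a)=\ind(a)<\infty$ whenever $L_a$ is essentially self-adjoint.
\item If $N>4s+1$ and $\nu\in[0,s)$, then for all $a$ in a dense $G_\delta$ subset of $\cP_\nu$, the operator $H_a$ is nonnegative and essentially self-adjoint although $L_a$ is not nonnegative. For these $a$, the operator $H_a+\e|x|^{-2s}$ is not essentially self-adjoint for any sufficiently small $\e>0$.
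\end{enumerate}
\end{Theorem}

The case $N=3$, $s=1/2$ is covered by (i). Part (ii) shows that the spectral hypothesis in Theorem \ref{t:main}(iii) cannot be dropped. It also shows that \eqref{FFcond} is not necessary for $a\in L^2(S)$, even under the positivity assumption in \eqref{FFhyp}. We do not obtain a formula for $\df(a)$ in the remaining case, where $0\in\spec_{\rm ess}(\overline{L_a})$ and $\ind(a)>0$.

J\"orgens conjectured that adding a nonnegative $L^2_{\rm loc}$ potential to a semibounded, essentially self-adjoint Schr\"odinger operator preserves essential self-adjointness, see \cite{SimonKato}. By (ii), the fractional analogue is false; our examples say nothing about $s=1$. The analogue does hold when $a\in L^q(S)$. This extends the theorem of Kalf, Walter, Schmincke and Simon \cite[Theorem X.30]{RS} to $s<1$.

\begin{Theorem}\label{t:KWSS}
Let $a\in L^q(S)$ with $L_a\ge0$, and let $V\in L^2_{\rm loc}(\R^N\setminus\{0\})$ be real, with
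\[
V(x)\ge-a(x/|x|)|x|^{-2s}-C
\]
for some constant $C$. Then $\Dsm+V$ is essentially self-adjoint on $C_c^\infty(\R^N\setminus\{0\})$. In particular this is so if $V\ge-\Lambda_0|x|^{-2s}-C$, and the constant $\Lambda_0$ is sharp.
\end{Theorem}

Some restriction on the order is needed in \eqref{crit}. For $s=2$ and $N=5$ one has $\min_\ell\Lambda_\ell=-231/16$, while Gesztesy and Hunziker \cite{GH} show that $\Delta^2-\beta|x|^{-4}$ is essentially self-adjoint only for $\beta\le-21$.

\medskip
The proof of Theorem \ref{t:main} uses the Mellin transform, as do \cite{Herbst,LOR,Yafaev}. Counting indicial roots in a strip is familiar from the theory of differential operators on cones \cite{GM}, and the indicial roots for constant $a$ were studied in \cite{ACD}. In our setting the Mellin symbol is $L_a+K(\xi)$, where $K$ is a Herglotz function of $\xi^2$ with compact values. The Herglotz property lets us count the roots by $\ind(a)$. A regularization of the symbol then gives the upper bound for $\df(a)$ without any Fredholm assumption (Section \ref{s:esa}). The roots themselves give the lower bound (Section \ref{s:non}).

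For Theorem \ref{t:dich}(ii) we add to $a$ many small, almost resonant wells (Section \ref{s:gen}). The construction is in the spirit of Cioranescu and Murat \cite{CM}, and the use of Baire's theorem is in the spirit of \cite{Wonder}.

\section{Preliminaries and notation}

The operator $\Dsm-\Ds$ is bounded and nonnegative, so it does not affect deficiency indices. From now on $m=0$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product (antilinear in the first entry) and the norm of $L^2(S)$, and we put $\sigma=N/2+s$.

\subsection*{The symbol}
Let $Y$ be a spherical harmonic of degree $\ell$ and $|\im\xi|<\sigma$. We use the classical identity (see \cite{Yafaev,ACD})
\begin{gather}
\Ds\big(|x|^{s-\frac N2+i\xi}\,Y(x/|x|)\big)=P_\ell(\xi)\,|x|^{-\sigma+i\xi}\,Y(x/|x|),\qquad x\ne0,\label{mellin}\\
P_\ell(\xi)=2^{2s}\,\frac{\Gamma\big(\frac{N+2\ell+2s}4+\frac{i\xi}2\big)\Gamma\big(\frac{N+2\ell+2s}4-\frac{i\xi}2\big)}{\Gamma\big(\frac{N+2\ell-2s}4+\frac{i\xi}2\big)\Gamma\big(\frac{N+2\ell-2s}4-\frac{i\xi}2\big)}.\notag
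\end{gather}
Let $P(\xi)$ be the operator on $S$ with eigenvalues $P_\ell(\xi)$. It is even in $\xi$, and $P(is)=\Lambda$. Set $K(\xi)=P(\xi)-\Lambda$, with eigenvalues $K_\ell(\xi)$.

For $t\neq0$ let $k(t)$ be the integral operator on $S$ with kernel $c_{N,s}(2\cosh t-2\theta\cdot\theta')^{-\sigma}$, where $c_{N,s}$ is the constant in the singular integral defining $\Ds$. By Schur's test,
\begin{equation}\label{kbound}
\|k(t)\|\le C|t|^{-1-2s}\quad(|t|\le1),\qquad \|k(t)\|\le Ce^{-\sigma|t|}\quad(|t|\ge1).
\end{equation}
Apply that singular integral to $|x|^{s-N/2}\big(\cos(\xi\log|x|)-\cosh(s\log|x|)\big)Y$ at $|x|=1$. This gives
\begin{equation}\label{Kint}
K(\xi)=\int_\R(\cosh st-\cos\xi t)\,k(t)\,dt .
\end{equation}

\begin{Lemma}\label{l:K}
\begin{enumerate}[(a)]
\item $K(\xi)$ is compact and holomorphic in $|\im\xi|<\sigma$, and $K(\xi)^*=K(\bar\xi)$. On each closed substrip, $\|K(\xi)\|\le C(1+|\xi|^2)$.
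\item $K(\xi)=\cK(\xi^2)$ with $\cK$ holomorphic and $\cK(-s^2)=0$. The operators $\cK'(\zeta)$ for real $\zeta\ge-s^2$, and $\im\cK(\zeta)/\im\zeta$ for nonreal $\zeta$, are nonnegative and injective.
\item If $|\im\xi|\le s$ then $\re K_\ell(\xi)\ge0$. For each $\ell$, $\re K_\ell(\xi)\to\infty$ as $|\re\xi|\to\infty$, uniformly in this strip.
\item For $\tau\in\R$ and $x\in L^2(S)$, $\|K(\tau+is)x\|^2\le C(1+|\tau|)^3\,|\im\la x,K(\tau+is)x\ra|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each $k(t)$ is compact, so (a) follows from \eqref{kbound} and \eqref{Kint}.

The kernel of $k(t)$ equals $c_{N,s}\sum_{j\ge0}C_j^\sigma(\theta\cdot\theta')e^{-\sigma_j|t|}$, where $\sigma_j=\sigma+j$ and $C_j^\sigma$ are the Gegenbauer polynomials. Since $\sigma>\max\{0,(N-2)/2\}$, Gegenbauer's connection formula \cite[\S7.1]{AAR} shows that each $C_j^\sigma(\theta\cdot\theta')$ is a positive semidefinite kernel on $S$. Hence the eigenvalues $k_\ell(t)$ of $k(t)$ are nonnegative, and \eqref{Kint} gives
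\[
\cK_\ell(\zeta)=\sum_{j\ge0}b_{\ell j}\Big(\frac1{\sigma_j^2-s^2}-\frac1{\sigma_j^2+\zeta}\Big),\qquad b_{\ell j}\ge0 .
\]
For each $\ell$ some $b_{\ell j}$ is positive, because $P_\ell$ is not constant. This proves (b). By the Cauchy--Schwarz inequality,
\[
|\cK_\ell(\zeta)|^2\le|\zeta+s^2|^2\,\cK_\ell'(-s^2)\,\frac{\im\cK_\ell(\zeta)}{\im\zeta}.
\]
For $\zeta=(\tau+is)^2$ we have $|\zeta+s^2|^2/|\im\zeta|=|\tau|(\tau^2+4s^2)/(2s)$. As $\cK'(-s^2)$ is bounded, (d) follows.

Finally, $\cosh st-\cos\tau t\cosh yt\ge1-\cos\tau t$ for $|y|\le s$. Therefore $\re K_\ell(\tau+iy)\ge P_\ell(\tau)-P_\ell(0)\ge0$, and Stirling's formula gives (c).
\end{proof}

For $0\le\nu\le s$, the operator $P(i\nu)$ is self-adjoint on $H^{2s}(S)$. By the singular integral again, its form is
\begin{equation}\label{dirichlet}
\la\psi,P(i\nu)\psi\ra=P_0(i\nu)\|\psi\|^2+\frac12\iint J_\nu(\theta,\theta')|\psi(\theta)-\psi(\theta')|^2\,d\theta\,d\theta',
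\end{equation}
where $J_\nu=c_{N,s}\int_\R\cosh(\nu t)(2\cosh t-2\theta\cdot\theta')^{-\sigma}dt>0$. If $a\in L^q(S)$ with $q$ as in \eqref{q}, Sobolev's inequality shows that $a$ is infinitesimally $P(i\nu)$-bounded. Then $P(i\nu)-a$ is self-adjoint on $H^{2s}(S)$ and has compact resolvent. By \eqref{dirichlet} and the Beurling--Deny criterion, its resolvent below the spectrum preserves positivity, and it has a nonnegative ground state.

\begin{Remark}\label{r:mu}
Let $N>2s$, $0\le\nu\le s$ and $\varkappa=(N-2s)^2/4-\nu^2$. For smooth $\psi$, the Caffarelli--Silvestre extension \cite{CS} of $|x|^{s-N/2+\nu}\psi(x/|x|)$ is homogeneous. Its angular part $\Psi$ solves
\[
-\operatorname{div}(\theta_1^{1-2s}\nabla\Psi)+\varkappa\,\theta_1^{1-2s}\Psi=0\quad\text{in }\mathbb S^N_+,
\]
with trace $\psi$ and, by \eqref{mellin}, with conormal derivative $\kappa_sP(i\nu)\psi$. The first Dirichlet eigenvalue of the half-sphere is $2sN>-\varkappa$, with eigenfunction $\theta_1^{2s}$. Hence $\kappa_s\la\psi,P(i\nu)\psi\ra$ is the minimum of $\int\theta_1^{1-2s}(|\nabla\Psi|^2+\varkappa|\Psi|^2)$ over all $\Psi$ with trace $\psi$. It follows that the Morse index of $P(i\nu)-a$ is $\#\{k:\mu_k(a)+\varkappa<0\}$. In particular, \eqref{FFcond} means that $L_a\ge0$, and $a\in\cP_\nu$ means that $P(i\nu)-a\ge0$ on $C^\infty(S)$.
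\end{Remark}

\subsection*{The operator on the cylinder}
Let $X_\gamma$ be the space of functions $u:\R\to L^2(S)$ with
\[
\|u\|_\gamma^2=\int_\R e^{2\gamma t}\|u(t)\|^2dt<\infty,
\]
and let $X_\gamma^\infty$ consist of those $u$ whose $t$-derivatives of all orders lie in $X_\gamma$. For $u\in X_\gamma$, the Fourier transform $\hat u(\xi)=(2\pi)^{-1/2}\int e^{-i\xi t}u(t)\,dt$ is defined on the line $\im\xi=\gamma$. The spaces $X_s$ and $X_{-s}$ are in duality through
\begin{equation}\label{pair}
(u,g)=\int_\R\la u(t),g(t)\ra\,dt=\int_{\im\xi=-s}\la\hat u(\bar\xi),\hat g(\xi)\ra\,d\xi .
\end{equation}
The multiplier $K(D)$, where $D=-i\partial_t$, acts on $X_\gamma^\infty$ for $|\gamma|\le s$. We put $\cT=C_c^\infty(\R)\otimes C^\infty(S)$, which is dense in $C_c^\infty(\R\times S)$.

The substitution $u(t,\theta)=e^{(N/2-s)t}\varphi(e^t\theta)$ is unitary from $L^2(\R^N)$ onto $X_s$. By \eqref{mellin}, it turns $H_a$ into
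\[
e^{-2st}F_a,\qquad F_a=L_a+K(D).
\]
So the domain $\cD$ of the adjoint consists of the $u\in X_s$ such that $F_au\in X_{-s}$ in the sense of distributions. Its graph norm is equivalent to $\|u\|_s+\|F_au\|_{-s}$. The boundary form
\[
\omega(u_1,u_2)=(u_1,F_au_2)-(F_au_1,u_2),\qquad u_1,u_2\in\cD,
\]
has radical $\dom\overline{H_a}$. By von Neumann's theory \cite[\S X.1]{RS},
\begin{equation}\label{rank}
\operatorname{rank}\omega=2\,\df(a).
\end{equation}
We set $\cD^\infty=\cD\cap X_s^\infty$. We also fix a real $\chi\in C^\infty(\R)$ with $0\le\chi\le1$, $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$.

\begin{Lemma}\label{l:dom}
\begin{enumerate}[(a)]
\item If $u\in\cD$, its mollifications in $t$ belong to $\cD^\infty$ and converge to $u$ in the graph norm.
\item A function $u\in X_s^\infty$ lies in $\cD$ if and only if $u(t)\in\dom L_a^*$ for a.e.\ $t$ and $L_a^*u+K(D)u\in X_{-s}$. This function is then $F_au$.
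\item Let $L_a$ be essentially self-adjoint and $u\in\cD^\infty\cap X_{-s}^\infty$. Then there are $u_j\in\cT$ with $u_j\to u$ in $X_s\cap X_{-s}$ and $F_au_j\to F_au$ in $X_{-s}$.
\item For $u\in X_s^\infty$,
\[
\|[K(D),\chi]u\|_{\pm s}^2\le C\int_\R e^{-2s|t|}\big(\|u(t)\|^2+\|u'(t)\|^2\big)dt .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Translations in $t$ commute with $F_a$ and are strongly continuous on $X_{\pm s}$, which gives (a). Part (b) follows by testing with products $f(t)Y(\theta)$.

In (c), we have $\overline{L_a}u\in X_{-s}$ by (b). Cutting off and mollifying in $t$, we approximate $u$ by elements of $C_c^\infty(\R;\dom\overline{L_a})$ in the norm
\[
\|u\|_s+\|u\|_{-s}+\|u''\|_{-s}+\|\overline{L_a}u\|_{-s}.
\]
This norm controls $\|F_au\|_{-s}$. It remains to use that $C^\infty(S)$ is a core for $\overline{L_a}$.

For (d), formula \eqref{Kint} gives
\[
[K(D),\chi]u(t)={\rm P.V.}\!\int_\R\big(\chi(t)-\chi(t-r)\big)k(r)u(t-r)\,dr .
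\]
The part $|r|\le1$ is supported in $-1\le t\le2$. Writing $u(t-r)=u(t)+(u(t-r)-u(t))$, and using \eqref{kbound} and the evenness of $k$, we bound its $L^2$ norm by $C\|u\|_{H^1(-2,3)}$. In the part $|r|>1$, the integrand vanishes unless $|r|\ge|t|+|t-r|-2$. This part is therefore at most $Ce^{-\sigma|t|}\int e^{-\sigma|t'|}\|u(t')\|\,dt'$ in norm. Since $\sigma>s$, (d) follows.
\end{proof}

\section{Essential self-adjointness}\label{s:esa}

We begin by counting indicial roots.

\begin{Lemma}\label{l:count}
Let $M$ be self-adjoint in $L^2(S)$ with $0\notin\spec_{\rm ess}(M)$, and let $\kappa\le\infty$ be the dimension of its negative spectral subspace. Then
\[
\sum_{\zeta>-s^2}\dim\ker\big(M+\cK(\zeta)\big)=\kappa .
\]
If $\kappa<\infty$, there are $c,T>0$ such that $\re(M+K(\xi))\ge c$ for $|\im\xi|\le s$, $|\re\xi|\ge T$.
\end{Lemma}

\begin{proof}
Suppose $\kappa<\infty$. Then $M\ge2c-C\Pi$ for some $c>0$ and some orthogonal projection $\Pi$ of finite rank. Let $\Pi_j$ project onto the harmonics of degree at most $j$. Since $\|\Pi(1-\Pi_j)\|\to0$, we get $M\ge c-2C\Pi_j$ for large $j$. Lemma \ref{l:K}(c) now gives the last assertion.

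The min-max values of $M+\cK(\zeta)$ are continuous and nondecreasing in $\zeta\ge-s^2$, and they are positive for large $\zeta$. By Lemma \ref{l:K}(b), they increase strictly while they lie below the essential spectrum. The latter is independent of $\zeta$ and contained in $(0,\infty)$. So exactly $\kappa$ of them vanish in $(-s^2,\infty)$, each of them once.

It remains to prove that $\kappa<\infty$ if the sum is finite. In that case there is $\zeta_0$ such that the Fredholm operator $M+\cK(\zeta)$ is invertible for all $\zeta\ge\zeta_0$. Put $M_0=M+\cK(\zeta_0)$ and $B(\zeta)=\cK(\zeta)-\cK(\zeta_0)\ge0$. The self-adjoint operator
\[
1+B(\zeta)^{1/2}M_0^{-1}B(\zeta)^{1/2}
\]
is invertible, norm continuous in $\zeta\ge\zeta_0$, and equal to $1$ at $\zeta_0$. Hence it is positive. For a finite sum $Y$ of spherical harmonics, Lemma \ref{l:K}(c) then gives
\[
\la Y,M_0^{-1}Y\ra\ge-\la Y,B(\zeta)^{-1}Y\ra\to0\qquad(\zeta\to\infty).
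\]
Thus $M_0$ is positive and invertible. As $M-M_0$ is compact, $\kappa<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Let $L=\overline{L_a}$. We may assume that $\kappa=\ind(a)$ is finite. Choose $\e_0\in(0,1)$ with $\spec(L)\cap(-2\e_0,0)=\emptyset$. For $0<\e<\e_0$, the operator $L+\e$ is invertible and has $\kappa$ negative eigenvalues. Put
\[
M_\e(\xi)=L+\e+K(\xi).
\]

\smallskip\noindent\textbf{Step 1.} Let $u\in\cD^\infty$. By Lemma \ref{l:dom}(b),(d), $\chi u\in\cD^\infty$ and
\[
F_a(\chi u)=\chi F_au+[K(D),\chi]u\in X_s\cap X_{-s}.
\]
By Lemma \ref{l:dom}(c), $(1-\chi)u$ lies in the radical of $\omega$. In view of Lemma \ref{l:dom}(a) and \eqref{rank}, it suffices to prove that $\omega$ has rank at most $2\kappa$ on
\[
\cD_1=\{u\in\cD^\infty:\ F_au\in X_s\}.
\]

\smallskip\noindent\textbf{Step 2.} The operators $M_\e(\xi)$ are Fredholm of index zero. By Lemma \ref{l:K}(b), they are injective when $\xi^2\notin\R$. By Lemma \ref{l:count}, $M_\e(\xi)^{-1}$ is therefore meromorphic near the strip $|\im\xi|\le s$, has no pole on its boundary, and is bounded in the strip for large $|\re\xi|$. Its poles are the square roots of finitely many numbers $\zeta_j>-s^2$, and the kernels $E_j$ of $L+\e+\cK(\zeta_j)$ have total dimension $\kappa$.

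Let $\pi_j$ be the orthogonal projection onto $E_j$. Since $\pi_j\cK'(\zeta_j)\pi_j$ is invertible on $E_j$, the Schur complement formula shows that
\begin{equation}\label{pole}
M_\e(\xi)^{-1}-\frac{(\pi_j\cK'(\zeta_j)\pi_j)^{-1}\pi_j}{\xi^2-\zeta_j}
\end{equation}
is holomorphic near $\pm\sqrt{\zeta_j}$.

Let $R_\e$ be the bounded multiplier on $X_s$ with symbol $M_\e(\xi)^{-1}$, $\im\xi=s$. Define
\[
\omega_\e(g_1,g_2)=(R_\e g_1,g_2)-(g_1,R_\e g_2),\qquad g_1,g_2\in X_s\cap X_{-s}.
\]
For $g_1,g_2\in C_c^\infty(\R;L^2(S))$, formula \eqref{pair} gives
\[
\omega_\e(g_1,g_2)=\Big(\int_{\im\xi=-s}-\int_{\im\xi=s}\Big)\la\hat g_1(\bar\xi),M_\e(\xi)^{-1}\hat g_2(\xi)\ra\,d\xi .
\]
By the residue theorem and \eqref{pole}, this depends on $g_2$ only through the vectors $\pi_j\hat g_2(\pm\sqrt{\zeta_j})$. If $\zeta_j=0$, these are to be replaced by $\pi_j\hat g_2(0)$ and $\pi_j\hat g_2{}'(0)$. By density, $\omega_\e$ has rank at most $2\kappa$.

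\smallskip\noindent\textbf{Step 3.} We claim that, with $C$ independent of $\e$ and $\tau$,
\begin{equation}\label{unif}
\|\e M_\e(\tau+is)^{-1}\|\le C(1+|\tau|)^3 .
\end{equation}
Write $K=K(\tau+is)$ and $y=M_\e(\tau+is)x$. Since $\im\la x,Kx\ra=\im\la x,y\ra$, Lemma \ref{l:K}(d) gives
\[
\|Kx\|^2\le C(1+|\tau|)^3\|x\|\|y\|.
\]
Let $\Pi_-$ be the negative spectral projection of $L$. From $(L+\e)\Pi_-x=\Pi_-(y-Kx)$ we get $\e_0\|\Pi_-x\|\le\|y\|+\|Kx\|$. Taking the real part of $\la x,y\ra$ and using $\re K\ge0$, we obtain
\[
\e\|x\|^2\le\|x\|\|y\|+C\|\Pi_-x\|^2\le C(1+|\tau|)^3\|x\|\|y\|+C\|y\|^2 .
\]
This proves \eqref{unif} when $\|y\|\le\|x\|$, and otherwise there is nothing to prove.

For $\tau\ne0$, the operator $L+K$ has dense range, because its adjoint is injective by Lemma \ref{l:K}(b). On this range,
\[
\e M_\e^{-1}(L+K)x=\e x-\e^2M_\e^{-1}x\to0\qquad(\e\to0).
\]
By \eqref{unif}, $\e M_\e(\tau+is)^{-1}\to0$ strongly.

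\smallskip\noindent\textbf{Step 4.} Let $u\in\cD_1$ and $g=F_au$. On the line $\im\xi=s$ we have $\hat g=(L+K)\hat u$, and so
\[
\widehat{R_\e g}=\hat u-\e M_\e^{-1}\hat u .
\]
Since $u\in X_s^\infty$, Step 3 and dominated convergence give $R_\e g\to u$ in $X_s$. Hence
\[
\omega(u_1,u_2)=\lim_{\e\to0}\omega_\e(F_au_1,F_au_2)\qquad\text{for }u_1,u_2\in\cD_1 .
\]
A pointwise limit of forms of rank at most $2\kappa$ has rank at most $2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:KWSS}]
We may take $C=0$. The operator $\Ds+V$ is then nonnegative, because $L_a+K(\tau)\ge0$ for real $\tau$. By \cite[Theorem X.26]{RS}, it suffices to show that a real $w\in L^2(\R^N)$ vanishes if $\Ds w+(V+1)w=0$ in the sense of distributions in $\R^N\setminus\{0\}$.

We use Kato's inequality, as in \cite{Kato72,Simon,Ich}. Let $w_\e$ be a mollification of $w$ and $\Phi_\eta(r)=\sqrt{r^2+\eta^2}-\eta$. By convexity, $\Ds\Phi_\eta(w_\e)\le\Phi_\eta'(w_\e)\Ds w_\e$. Since $\Ds w\in L^1_{\rm loc}(\R^N\setminus\{0\})$, we may let $\e\to0$ and then $\eta\to0$. This gives
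\[
\Ds|w|\le-(V+1)|w|\le\big(a(x/|x|)|x|^{-2s}-1\big)|w|\qquad\text{in }\R^N\setminus\{0\}.
\]
Thus the function $u\ge0$ in $X_s$ corresponding to $|w|$ satisfies $(F_a+e^{2st})u\le0$.

Let $v=\rho*u$, where $\rho\ge0$ is a mollifier in $t$ supported in $[-1,1]$. Testing with $\rho(t-\cdot)Y$, we find for each $t$ and each smooth $Y\ge0$ that
\[
\la v(t),L_aY\ra\le\la f(t),Y\ra,\qquad f=-K(D)v-e^{2s(t-1)}v .
\]
By averaging over rotations, this extends to all nonnegative $Y\in H^{2s}(S)=\dom L$, where $L=\overline{L_a}$. Take $Y=j(L+j)^{-1}v(t)\ge0$. The left-hand side is nonnegative because $L\ge0$. Letting $j\to\infty$ we get $\la f(t),v(t)\ra\ge0$. Multiply by $e^{2st}$ and integrate. By Lemma \ref{l:K}(c),
\[
\int_\R e^{2s(2t-1)}\|v(t)\|^2dt\le-\int_{\im\xi=s}\re\la\hat v(\xi),K(\xi)\hat v(\xi)\ra\,d\xi\le0 .
\]
So $v=0$, and hence $w=0$.

Finally, $\inf\spec\Lambda=\Lambda_0$ by \eqref{dirichlet}. Thus $a=\Lambda_0$ is admissible. No larger constant is, by Theorem \ref{t:main}(iii), which we prove next.
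\end{proof}

\section{Non-essential self-adjointness}\label{s:non}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Since $L_a$ is real and not essentially self-adjoint, there is $\psi\ne0$ with $L_a^*\psi=i\psi$. For $f\in C_c^\infty(\R)$, Lemma \ref{l:dom}(b) shows that $u=f\psi\in\cD$. The number $(u,K(D)u)$ is real, so
\[
\omega(u,u)=2i\|\psi\|^2\int_\R|f|^2dt .
\]
Hence $\omega$ has infinite rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(iii)]
Let $L=\overline{L_a}$. For $\zeta>-s^2$, put $E_\zeta=\ker(L+\cK(\zeta))$, and let $W_\zeta$ be the two-dimensional space of solutions of $-f''=\zeta f$.

For $f\in W_\zeta$ and $\psi\in E_\zeta$, let $u=\chi f\psi$. Since $\zeta>-s^2$, we have $u\in X_s^\infty$. Let $p$ be the Fourier transform of $-(\chi f)''-\zeta\chi f\in C_c^\infty(\R)$. On the line $\im\xi=s$,
\[
\hat u(\xi)=\frac{p(\xi)}{\xi^2-\zeta}\,\psi,\qquad \widehat{F_au}(\xi)=p(\xi)\,\frac{\cK(\xi^2)-\cK(\zeta)}{\xi^2-\zeta}\,\psi .
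\]
The second function is holomorphic and rapidly decreasing in $|\im\xi|\le s$. Hence $F_au\in X_{-s}$, with the same transform on $\im\xi=-s$, and $u\in\cD$.

For two such functions, \eqref{pair} gives
\[
\omega(u_1,u_2)=\Big(\int_{\im\xi=-s}-\int_{\im\xi=s}\Big)\overline{p_1(\bar\xi)}\,p_2(\xi)\,\frac{\la\psi_1,(L+\cK(\xi^2))\psi_2\ra}{(\xi^2-\zeta_1)(\xi^2-\zeta_2)}\,d\xi .
\]
The function $\zeta\mapsto\la\psi_1,(L+\cK(\zeta))\psi_2\ra$ vanishes at $\zeta_1$ and at $\zeta_2$. If $\zeta_1\ne\zeta_2$, the integrand has no poles, and $\omega(u_1,u_2)=0$.

If $\zeta_1=\zeta_2=\zeta$, we may replace the numerator of the fraction by $(\xi^2-\zeta)\la\psi_1,\cK'(\zeta)\psi_2\ra$ without changing the residues. Up to a constant factor, the integral is then the boundary form of $-\partial_t^2-\zeta$ evaluated on $\chi f_1$ and $\chi f_2$. Integration by parts yields
\[
\omega(u_1,u_2)=\la\psi_1,\cK'(\zeta)\psi_2\ra\,\big(\bar f_1f_2'-\bar f_1'f_2\big).
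\]
The Wronskian is nondegenerate on $W_\zeta$, and $\cK'(\zeta)$ is positive definite on $E_\zeta$. By Lemma \ref{l:count},
\[
\operatorname{rank}\omega\ge2\sum_{\zeta>-s^2}\dim E_\zeta=2\ind(a).
\]
Together with \eqref{rank} and part (ii), this proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Lq}]
Choose a constant $c$ with $L_{a_+-c}\ge0$. Theorem \ref{t:KWSS}, with coefficient $a_+-c$, shows that $H_{a-c}$ is essentially self-adjoint. By Theorem \ref{t:main}(i), so is $L_{a-c}$, and hence so is $L_a$. Moreover $L_a\ge L_{a_+}\ge\frac12\Lambda-C$, so $\overline{L_a}$ is bounded below and has compact resolvent. Now apply Theorem \ref{t:main}(iii) and Remark \ref{r:mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dich}(i)]
If $N-1\le4s$, then $H^s(S)\subset L^4(S)$. Splitting $a$ into a bounded part and a part with small $L^2$ norm, we get $L_a\ge\frac12\Lambda-C$. So if $L_a$ is essentially self-adjoint, its closure is bounded below and has compact resolvent, and Theorem \ref{t:main}(iii) applies. Together with Theorem \ref{t:main}(i), this also gives \eqref{crit}.
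\end{proof}

\begin{Remark}\label{r:sharp}
Let $d=N-1>4s$, write $x=(x',x_N)$ and $\theta=(\theta',\theta_N)$, and fix $\alpha\in(d/2-s,d/2)$. Then
\[
\Ds|x'|^{-\alpha}=\lambda|x'|^{-\alpha-2s}
\]
in the sense of distributions, where $0<\lambda<\lambda_*$ and $\lambda_*$ is the sharp Hardy constant for $\Ds$ in $\R^d$ (see \cite{Herbst,Yafaev}). The function $a=\lambda|\theta'|^{-2s}$ lies in $L^r(S)$ for every $r<d/(2s)$.

The function $v=|\theta'|^{-\alpha}\in L^2(S)$ solves $(P(\xi)-a)v=0$ with $i\xi=N/2-s-\alpha$. Since $K(\xi)$ is bounded, $v\in\dom L_a^*$. On the other hand, Hardy's inequality in $x'$ gives $P(0)\ge\lambda_*|\theta'|^{-2s}$. So $L_a$ is bounded below, and $\int|\theta'|^{-2s}|\psi|^2<\infty$ for all $\psi\in\dom\overline{L_a}$. This integral diverges for $\psi=v$, so $L_a$ is not essentially self-adjoint.

For a large constant $c$ we thus have $\ind(a-c)=0$ and $\df(a-c)=\infty$. Hence the exponent $(N-1)/(2s)$ in Corollary \ref{c:Lq} and Theorem \ref{t:KWSS} is optimal.
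\end{Remark}

\section{Generic essential self-adjointness for $N>4s+1$}\label{s:gen}

In this section $d=N-1>4s$ and $0\le\nu<s$. We put $A=P(i\nu)$, so that $a\in\cP_\nu$ if and only if $A-a\ge0$ on $C^\infty(S)$. The operator $A$ is positive. Inverting \eqref{mellin} with the Riesz potential, we see that $A^{-1}$ has the kernel
\[
G(\theta,\theta')=c\int_\R\cosh(\nu t)\big(4\sinh^2(t/2)+|\theta-\theta'|^2\big)^{s-N/2}dt\asymp|\theta-\theta'|^{2s-d},
\]
which is continuous off the diagonal.

Let $\mathcal S$ be the set of real $a\in C^\infty(S)$ with $\inf\spec(A-a)>0$. The set $\cP_\nu$ is closed, convex and rotation invariant. Averaging $a\in\cP_\nu$ over small rotations and multiplying by $1-\eta$, we see that $\mathcal S$ is dense in $\cP_\nu$.

\begin{Lemma}\label{l:wells}
Let $a\in\mathcal S$ and $\delta\in(0,1)$. There are bounded $a_n\in\cP_\nu$ with $\ker(A-a_n)\ne\{0\}$, and linear maps $Z_n:C(S)\to H^{2s}(S)$, with the following properties. For every $Y\in C(S)$, we have $Z_nY\rightharpoonup0$ in $L^2(S)$ and
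\begin{align}
\limsup_n\|Z_nY\|&\le C\delta^{-1/2}\|Y\|,\label{w1}\\
\limsup_n\|(a_n-a)Y\|&\le C\delta^{1/2}\|Y\|,\label{w2}\\
\limsup_n\|(A-a_n)Z_nY+Y\|&\le C\delta^{1/2}\|Y\|.\label{w3}
\end{align}
The constant $C$ does not depend on $\delta$ or $Y$.
\end{Lemma}

\begin{proof}
Let $h=1/n$; we omit the index $n$ from the auxiliary objects. Take a maximal $h$-separated set $\{y_j\}\subset S$, with Voronoi cells $Q_j$. Then $B(y_j,h/2)\subset Q_j\subset\overline{B(y_j,h)}$ and $|Q_j|\asymp h^d$. Define $\e$ by
\[
\e^{d-4s}=\delta h^d .
\]
Then $\e/h\to0$, so $B_j=B(y_j,\e)\subset Q_j$ for large $n$. Put
\[
w_j=\frac{|Q_j|}{|B_j|}1_{B_j},\qquad U_j=A^{-1}w_j,\qquad w=\sum_jw_j,\qquad U=\sum_jU_j1_{Q_j}.
\]
The bounds on $G$ give $U_j(\theta)\asymp h^d(\e+|\theta-y_j|)^{2s-d}$. In particular $w/U\le C\e^{-2s}$ on $B_j$. Since $2(d-2s)>d$, we obtain
\begin{equation}\label{cells}
\int_{Q_j}U\le Ch^{2s}|Q_j|,\qquad\int_{Q_j}U^2\le C\delta^{-1}|Q_j|,\qquad\int_{Q_j}\Big(\frac wU\Big)^2\le C\delta|Q_j| .
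\end{equation}

For $Y\in C(S)$, let $Y^h=\sum_jY(y_j)1_{Q_j}$ and define $Z_nY=A^{-1}(Y^hw-Y)$. We claim that
\begin{equation}\label{Zapprox}
Z_nY-Y^hU\to0\quad\text{uniformly on }S .
\end{equation}
At $\theta\in Q_i$, this difference equals
\[
\sum_{j\ne i}Y(y_j)U_j(\theta)-\sum_j\int_{Q_j}G(\theta,\theta')Y(\theta')\,d\theta' .
\]
Fix $r>0$. Since $|\theta-y_j|\ge h/2$ for $j\neq i$, the indices with $|\theta-y_j|\le r$ contribute at most $Cr^{2s}\|Y\|_\infty$ to each sum, once $h<r/4$. For the other indices, note that $w_j$ and $1_{Q_j}$ have the same integral and are both supported in $Q_j$. By uniform continuity of $Y$, and of $G$ away from the diagonal, their total contribution tends to zero uniformly in $\theta$. Letting $r\to0$ proves \eqref{Zapprox}.

From \eqref{cells} and \eqref{Zapprox} we get \eqref{w1}, and also $Z_nY\to0$ in $L^1(S)$. Hence $Z_nY\rightharpoonup0$ in $L^2(S)$.

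Next let $\psi=(A-a)^{-1}1$, which is smooth by bootstrapping. Since $(A-a)1\le C$ and $(A-a)^{-1}$ preserves positivity, $\psi\ge1/C$. Put $\Psi=\psi+Z_n1$. By \eqref{Zapprox}, $\Psi\ge U+1/(2C)$ for large $n$. Define
\[
a_n=\frac{a\psi+w}{\Psi}\in L^\infty(S).
\]
Then $A\Psi=(a\psi+1)+(w-1)=a_n\Psi$. A positive eigenfunction cannot be orthogonal to the nonnegative ground state of $A-a_n$. So the lowest eigenvalue is $0$, and $a_n\in\cP_\nu$.

We have
\[
a_n-a=\frac w\Psi-a\,\frac{Z_n1}\Psi .
\]
The last term is uniformly bounded and tends to zero in measure, while $0\le w/\Psi\le w/U$. So \eqref{w2} follows from \eqref{cells}. In particular, $a_n$ is bounded in $L^2(S)$.

Finally, $Z_nY-Y^hZ_n1\to0$ uniformly by \eqref{Zapprox}, and $a_nZ_n1=w-(a_n-a)\psi$. Hence
\[
(A-a_n)Z_nY+Y=Y^hw-a_nZ_nY=Y^h(a_n-a)\psi+o(1)\qquad\text{in }L^2(S),
\]
and \eqref{w3} follows from \eqref{w2}.
\end{proof}

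\begin{proof}[Proof of Theorem \ref{t:dich}(ii)]
For $a\in\cP_\nu$ and real $\tau$ we have $L_a+K(\tau)\ge A-a\ge0$, so $H_a\ge0$. For $g\in X_{-s}$ let
\[
e_g(a)=\inf_{u\in\cT}\|(F_a+e^{2st})u-g\|_{-s}.
\]
This is an upper semicontinuous function of $a\in L^2(S)$. The operator $H_a$ is essentially self-adjoint if and only if $H_a+1$ has dense range, that is, if and only if $e_g(a)=0$ for all $g$ in a fixed countable dense subset of $X_{-s}$. We shall show that each of the open sets $\{a\in\cP_\nu:e_g(a)<2\eta\}$, $\eta>0$, is dense in $\cP_\nu$.

Fix $g$, $\eta$ and $a\in\mathcal S$. For $\delta\in(0,1)$, let $a_n$ and $Z_n$ be given by Lemma \ref{l:wells}.

\smallskip\noindent\textbf{Step 1.} We claim that for $u,\phi\in\cT$,
\begin{equation}\label{key}
\limsup_ne_g(a_n)\le\|(F_a+e^{2st})u-\phi-g\|_{-s}+C\big(\delta^{1/2}\|u\|_{-s}+\delta^{1/2}\|\phi\|_{-s}+\delta^{-1/2}\|\phi\|_s\big).
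\end{equation}
Since $a_n$ is bounded, the function $u+Z_n\phi\in C_c^\infty(\R)\otimes H^{2s}(S)$ may be used in the infimum defining $e_g(a_n)$. We have
\begin{align*}
(F_{a_n}+e^{2st})(u+Z_n\phi)={}&(F_a+e^{2st})u-\phi-(a_n-a)u+\big((A-a_n)Z_n\phi+\phi\big)\\
&+e^{2st}Z_n\phi+\big(K(D)-K(i\nu)\big)Z_n\phi .
\end{align*}
The last term tends to zero in $X_{-s}$. Indeed, $K(\xi)-K(i\nu)$ is compact and $Z_n\hat\phi(\xi)\rightharpoonup0$, so we can use dominated convergence on $\im\xi=-s$. The three preceding terms are estimated by \eqref{w1}--\eqref{w3} and the reverse Fatou lemma. Dominating functions exist because $u$ and $\phi$ take values in a finite-dimensional subspace of $C^\infty(S)$. This proves \eqref{key}.

By Lemma \ref{l:dom}(c) and density, \eqref{key} extends to all $u\in\cD^\infty\cap X_{-s}^\infty$ and $\phi\in X_s\cap X_{-s}$. Here $\cD^\infty$ refers to the smooth coefficient $a$.

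\smallskip\noindent\textbf{Step 2.} Since $a\in\mathcal S$, we have $(u,F_au)\ge c\|u\|_0^2$ on $\cT$, for some $c>0$. So the domain of the Friedrichs extension of $H_a$ is contained in $X_0$. Solve $(F_a+e^{2st})v_0=g$ in this domain and mollify in $t$. By Lemma \ref{l:dom}(a), we obtain $v\in\cD^\infty\cap X_0^\infty$, independent of $\delta$, such that $g_1=(F_a+e^{2st})v$ satisfies $\|g_1-g\|_{-s}<\eta$.

Define $t_\delta$ by $e^{2st_\delta}=\delta$ and put $\chi_\delta(t)=1-\chi(t-t_\delta)$. In \eqref{key} we choose
\[
u=\chi_\delta v,\qquad\phi=[K(D),\chi_\delta]v .
\]
Then $(F_a+e^{2st})u-\phi=\chi_\delta g_1$, which tends to $g_1$ in $X_{-s}$ as $\delta\to0$. Note that $\delta^{\mp1/2}e^{\pm st}=e^{\pm s(t-t_\delta)}$. So Lemma \ref{l:dom}(d), translated by $t_\delta$, gives
\[
\delta\|u\|_{-s}^2+\delta\|\phi\|_{-s}^2+\delta^{-1}\|\phi\|_s^2\le C\int_\R e^{-2s|t-t_\delta|}\big(\|v\|^2+\|v'\|^2\big)dt .
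\]
The right-hand side tends to zero as $\delta\to0$, because $v,v'\in X_0$ and $t_\delta\to-\infty$.

Taking first $\delta$ small and then $n$ large, we get $e_g(a_n)<2\eta$. By \eqref{w2} with $Y=1$, we can make $\|a_n-a\|$ as small as we wish at the same time. This proves the density.

\smallskip\noindent\textbf{Step 3.} The set of $a\in\cP_\nu$ for which $L_a$ is not nonnegative is open. It contains the functions $a_n$, since $0\ne\Psi\in\ker(A-a_n)$ satisfies
\[
\la\Psi,(\Lambda-a_n)\Psi\ra=-\la\Psi,K(i\nu)\Psi\ra<0 .
\]
So this set is dense as well. Baire's theorem now yields a dense $G_\delta$ set of $a\in\cP_\nu$ with $\df(a)=0$ and $\ind(a)\ge1$.

For such an $a$, the operator $L_a$ is essentially self-adjoint by Theorem \ref{t:main}(i). Its closure differs from the nonnegative operator $\overline{A-a}$ by the compact operator $K(i\nu)$. Hence $0\notin\spec_{\rm ess}(\overline{L_a}+\e)$ for every $\e>0$, while $\ind(a-\e)\ge1$ for small $\e$. By Theorem \ref{t:main}(iii), $H_a+\e|x|^{-2s}=H_{a-\e}$ is not essentially self-adjoint.
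\end{proof}

\end{document}
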